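# Excited eigenstates of the Long-Ranged Quantum Spin-Glass: proof of long-range order via block doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Block real-space renormalization predicts that the excited eigenstates of the Long-Ranged Quantum Spin-Glass Ising model can have spin-glass order, carried by conserved operators as large as the system. This prediction assumes that the pseudo-spins produced at each step never flip. We prove it at small positive energy density, without that assumption, for Gaussian couplings of variance $r^{-2\sigma}$ with any $1/2<\sigma<1$. Both the Dyson hierarchy and the periodic chain are covered. At low positive temperature and small transverse field, the Edwards–Anderson parameter is close to one uniformly in the number $N$ of spins, and it is continuous in the field at zero field. This extends the recent proofs of a classical spin-glass phase to the quantum model. It follows that exponentially many exact eigenstates, at an extensive energy above the ground state, are ordered. Every complete set of conserved pseudo-spins must then reach across the system, and of order $\ln N$ layers of two-spin transformations are needed to construct these eigenstates.

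## I. Introduction

In a Many-Body Localized system, the eigenstates are labeled by an extensive number of quasi-local conserved pseudo-spins [1]. For short-ranged chains, such operators have been constructed under an assumption on the level statistics [2]. A striking consequence of this picture is that highly excited eigenstates can have long-range order, in particular spin-glass order [3].

Monthus [4] proposed to generate the pseudo-spins by block renormalization, with $N/2^k$ operators at the scale $2^k$. Applied to the Dyson Quantum Spin-Glass, this scheme gives excited eigenstates that can be in the spin-glass phase, with the order encoded in the system-size operators of the last layers. However, each step discards the terms that flip the new pseudo-spins. For power-law couplings, resonance and avalanche arguments [5] indicate that these terms matter. It is therefore unclear which of the conclusions hold for the exact eigenstates.

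Even without a transverse field, the existence of a spin-glass phase in the long-ranged models [6] was settled only in December 2026. The proofs are due to Franz [7], to Okuyama and Ohzeki [8], and to Franz, Parisi and Ricci-Tersenghi [9], and they concern classical spins. The proofs of [7,9] use Pei's theorem that the quenched pressure is concave in the variances of the couplings [10]. That theorem rests on a symmetry which the transverse field destroys. With a transverse field, order at positive temperature is known for the mean-field model [11]. We know of no earlier proof for couplings with summable variances.

Here we keep the block structure of [4], but we discard no term of the Hamiltonian. Instead, we bound the loss of order when the size of a block is doubled. For all $1/2<\sigma<1$ we obtain:

(i) a spin-glass phase at positive temperature in a non-zero transverse field;

(ii) spin-glass order for exponentially many exact eigenstates of positive energy density;

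(iii) lower bounds on the size of the conserved operators and on the number of layers, which match the hierarchy of [4] up to constant factors.

We do not prove Many-Body Localization, and the results do not reach the middle of the spectrum.

Section II defines the models and states the theorems. The elementary doubling step is derived in section III and iterated in section IV. Section V deals with the eigenstates and the conserved operators, and section VI concludes.

## II. Long-Ranged Quantum Spin-Glass Ising model

### A. Dyson hierarchical version and periodic chain

For $N=2^n$ spins and $h\ge0$, the Hamiltonian is

$$H=-h\sum_i\sigma_i^z-\sum_{i<j}J_{ij}\sigma_i^x\sigma_j^x .\tag{1}$$

The couplings are independent centered Gaussian variables of variances $v_{ij}$. We consider two geometries.

- In the Dyson model of [4], $v_{ij}=2^{-2k\sigma}$ when the smallest dyadic block containing $i$ and $j$ has $2^{k+1}$ sites.
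- In the periodic chain, $v_{ij}=r_{ij}^{-2\sigma}$, where $r_{ij}$ is the distance on the ring.

We fix $1/2<\sigma<1$. In both cases $\sum_jv_{ij}\le S:=2\zeta(2\sigma)$.

A *block* of size $L=2^k$ means a dyadic block in the first case and an arc in the second. Inside a block, $v_{ij}\ge L^{-2\sigma}$. We call *symmetry* a permutation of the sites that preserves all variances. Blocks of equal size are related by symmetries, and each block has a symmetry that exchanges its two halves.

### B. Statement of the results

Let $\langle\cdot\rangle$ be the Gibbs average at inverse temperature $\beta$, and let $\mathbb E$ include the disorder average. The order parameters of the Gibbs state and of a normalized eigenstate $\psi$ are

$$q_N(\beta,h)=\frac1{N^2}\sum_{i,j}\mathbb E\langle\sigma_i^x\sigma_j^x\rangle^2,\qquad q(\psi)=\frac1{N^2}\sum_{i,j}\langle\psi|\sigma_i^x\sigma_j^x|\psi\rangle^2 .$$

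Set $h_*(\beta)=e^{-70S\beta^2}$. Below, $C$ denotes numerical constants and $C_\sigma$ constants that depend only on $\sigma$.

**Theorem 1.** (i) For all $N$, all $\beta\ge1$ and all $0\le h\le h_*(\beta)$,

$$q_N(\beta,h)\ge1-C_\sigma\beta^{-2/7}.$$

(ii) For every $\beta>0$,

$$\lim_{h\to0}\ \sup_N|q_N(\beta,h)-q_N(\beta,0)|=0 .$$

By (ii), at *every* temperature where the classical model is ordered, the order survives a small transverse field.

**Theorem 2.** Let $\beta\ge\beta_0(\sigma)$ and $0<h\le h_*(\beta)$. Draw the couplings, and then draw an eigenstate $\psi$ with its Gibbs weight $\pi_\psi$.

(i) One has $q(\psi)\ge1-\beta^{-1/7}$ with probability at least $1-C_\sigma\beta^{-1/7}$.

(ii) There is $c=c(\beta,\sigma)>0$ such that, with probability tending to one as $N\to\infty$,

$$E_\psi-E_0\ge cN\qquad\text{and}\qquad\pi_\psi\le e^{-cN},$$

where $E_0$ is the ground-state energy.

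A *complete set of conserved pseudo-spins* is a family $\tau_1,\dots,\tau_N$ of Hermitian operators of square one, which commute with each other and with $H$, and whose joint eigenspaces have dimension one. The sensitivity of $\tau_a$ to the site $i$ in the state $\psi$ is

$$\omega_{ai}=\tfrac12\|[\tau_a,\sigma_i^x]\psi\|\in[0,1].$$

**Theorem 3.** For $h>0$, the following holds almost surely for every eigenstate $\psi$.

(i) Every complete set of conserved pseudo-spins satisfies

$$|\langle\psi|\sigma_i^x\sigma_j^x|\psi\rangle|\le\sum_a\omega_{ai}\omega_{aj},\qquad\sum_a\Big(\sum_i\omega_{ai}\Big)^2\ge q(\psi)N^2 .$$

(ii) Suppose that $D$ layers of two-spin unitaries, on arbitrary disjoint pairs in each layer, map a product state to within distance $1/10$ of $\psi$. Then $4^D\ge(q(\psi)-1/16)N$.

### C. Imaginary-time representation

A *history* $s$ consists of periodic functions $s_i:[0,1]\to\{\pm1\}$. The reference measure $\nu$ is a product over the sites. At each site it sums over $s_i(0)$ and over an even number $m$ of ordered flip times, with weight $(\beta h)^m\,dt_1\cdots dt_m$. Put

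$$\phi_{ij}=\int_0^1s_i(t)s_j(t)\,dt,\qquad\bar s_i=\int_0^1s_i(t)\,dt .$$

Expanding in $h$ in the $\sigma^x$ basis gives, for any static fields $x_i$,

$$Z(x)=\operatorname{Tr}e^{-\beta H+\sum_ix_i\sigma_i^x}=\int\nu(ds)\,e^{\beta\sum_{i<j}J_{ij}\phi_{ij}+x\cdot\bar s}.\tag{2}$$

The resulting law of $s$ is invariant under time translations, and $\langle\phi_{ij}\rangle=\langle\sigma_i^x\sigma_j^x\rangle$.

For all couplings, all fields and every vector $u\in\mathbb R^N$, one has the double-commutator bound (compare [12])

$$\big\langle[u\cdot(s(t)-s(t'))]^2\big\rangle\le4\beta h|u|^2 .\tag{3}$$

Indeed, let $O=\sum_iu_i\sigma_i^x$. The function $G(t)=\langle(u\cdot s(t))(u\cdot s(0))\rangle$ is convex on $[0,1]$ by its spectral representation. Its initial slope satisfies

$$-G'(0)=\tfrac12\langle[O,[\beta H,O]]\rangle=2\beta h\sum_iu_i^2\langle\sigma_i^z\rangle\le2\beta h|u|^2 .$$

The left side of (3) equals $2G(0)-2G(|t-t'|)$, which proves the bound. By Jensen's inequality, (3) also holds with $s(t')$ replaced by $\bar s$.

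We will use the Brascamp–Lieb inequality [13]. For a probability density proportional to $e^{-\Psi}$ with $\nabla^2\Psi>0$,

$$\operatorname{Var}Y\le\mathbb E\big[\nabla Y\cdot(\nabla^2\Psi)^{-1}\nabla Y\big].\tag{4}$$

When $\nabla^2\Psi\ge I$, this gives $\operatorname{Var}Y\le\mathbb E|\nabla Y|^2$.

## III. Elementary step: doubling of a block

Fix a block $B$ of size $L\ge2$ inside the full system. Let $d_i=+1$ on one half of $B$, $d_i=-1$ on the other half, and $d_i=0$ outside $B$. Define

$$\Delta=\frac1{L^2}\sum_{i,j}d_id_j\,\mathbb E\langle\sigma_i^x\sigma_j^x\rangle^2,\qquad\lambda=\beta^2L^{2-2\sigma},\qquad\epsilon=10\,\beta h\,e^{60S\beta^2}.$$

**Proposition 4.** If $\epsilon\le1$, then

$$0\le\Delta\le C\big(\lambda^{-1/7}+\epsilon L^{-1/2}\big).$$

The quantity $\Delta$ will appear in the derivative of the pressure along the family of variances

$$v_{ij}(\theta)=v_{ij}+\theta L^{-2\sigma}d_id_j,\qquad|\theta|\le\tfrac12 .$$

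These variances are positive, have row sums at most $3S/2$, and are preserved by the exchange symmetry of $B$. We write $J_{ij}=\sqrt{v_{ij}(\theta)}\,g_{ij}$ with standard Gaussian variables $g_{ij}$. The assumption $\epsilon\le1$ holds throughout this section.

### A. Weak auxiliary fields on the block

We add a cascade of Gaussian fields of the type used in Guerra's interpolation [14]. Take an integer $0\le K\le\lambda$, and put $w=1/(K+1)$ and $m_\ell=\ell w$. For $x\in\mathbb R^B$, define

$$X_K(g,x)=\ln Z(x),\qquad X_{\ell-1}(g,x)=\frac1{m_\ell}\ln\mathbb E_y\,e^{m_\ell X_\ell(g,\,x+y/\sqrt L)},$$

where $y$ is a standard Gaussian vector in $\mathbb R^B$. By Hölder's inequality, each $X_\ell$ is convex in $(g,x)$.

Let $F_K(\theta)=\mathbb E X_0(g,0)$. The case $K=0$ gives the quenched pressure $F_0=\mathbb E\ln Z$. By Jensen's inequality, $X_0(g,0)$ lies between the average of $\ln Z$ and the logarithm of the average of $Z$ over the auxiliary fields. These fields have total variance $K/L$ on each of $L$ sites, so

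$$F_0\le F_K\le F_0+K/2 .\tag{5}$$

The recursion defines a probability law as follows.

1. Draw $g$, and set $x_0=0$.
2. For $\ell=1,\dots,K$, set $x_\ell=x_{\ell-1}+y_\ell/\sqrt L$. Here $y_\ell$ has density $e^{m_\ell[X_\ell(g,x_\ell)-X_{\ell-1}(g,x_{\ell-1})]}$ with respect to the Gaussian law.
3. Draw $s$ from (2) with the field $x_K$.

Let $\mathcal F_\ell$ denote conditioning on $(g,y_1,\dots,y_\ell)$. Collect all Gaussian variables in $\xi=(g,y_1,\dots,y_K)$, and let $\gamma$ be their standard Gaussian measure. Multiplying the densities gives the joint law

$$\gamma(d\xi)\,\nu(ds)\,e^{\xi\cdot\Phi(s)-U(\xi)},\qquad U=w\sum_{\ell=0}^KX_\ell(g,x_\ell).\tag{6}$$

The function $U$ is convex. A bond coordinate $a=(ij)$ has $\Phi_a=b_a\phi_{ij}$ with $b_a=\beta\sqrt{v_{ij}(\theta)}$. A field coordinate $a=(\ell,i)$ has $\Phi_a=b_a\bar s_i$ with $b_a=L^{-1/2}$. Since $K\le\lambda\le\beta^2L$,

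$$|\Phi_a|\le b_a,\qquad|\partial_aU|\le b_a,\qquad\sum_{a\text{ attached to }i}b_a^2\le V:=4S\beta^2 .\tag{7}$$

The law (6) is *gauge invariant*. This means that it is unchanged when one reverses $s_i$ together with all the coordinates $\xi_a$ attached to the site $i$.

Let $M_\ell$ and $C_\ell$ be the mean and covariance matrix of $(\bar s_i)_{i\in B}$ given $\mathcal F_\ell$, and let $A_\ell=\nabla_x^2X_\ell(g,x_\ell)$. Differentiating the recursion gives $\nabla_xX_\ell=M_\ell$, $A_K=C_K$, and

$$A_{\ell-1}=\mathbb E[A_\ell|\mathcal F_{\ell-1}]+m_\ell\operatorname{Cov}(M_\ell|\mathcal F_{\ell-1}).\tag{8}$$

The matrices $C_\ell$ obey the same recursion with $m_\ell$ replaced by $1$. Hence, by induction,

$$m_{\ell+1}C_\ell\le A_\ell\le C_\ell,\qquad\operatorname{Tr}C_\ell\le L .\tag{9}$$

The analog of (8) for a coupling, summed over $\ell$, reads

$$\mathbb E\,\partial^2_{J_{ij}}X_0=\beta^2\Big[\mathbb E\phi_{ij}^2-w\sum_{\ell=0}^K\mathbb E\big(\mathbb E[\phi_{ij}|\mathcal F_\ell]\big)^2\Big].$$

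For two histories $s^1,s^2$, put

$$Q_{ab}(t,t')=\frac1L\sum_id_i\,s_i^a(t)\,s_i^b(t').$$

Let $\mathbb E_\ell$ be the average in which $s^1$ and $s^2$ are independent given $\mathcal F_\ell$. The Gaussian heat equation $\partial_v\mathbb E=\frac12\mathbb E\,\partial_J^2$ now gives

$$F_K'(\theta)=\frac\lambda4\big(\Delta_K^{\rm self}-\Delta_K\big),\qquad\Delta_K^{\rm self}=\mathbb E\iint Q_{11}^2,\qquad\Delta_K=w\sum_{\ell=0}^K\mathbb E_\ell\iint Q_{12}^2 .\tag{10}$$

The diagonal terms $i=j$ cancel in the difference. At $K=0$ and $\theta=0$ we have $\Delta_K=\Delta$, so $0\le\Delta\le1$.

### B. Fluctuations of the spin histories

At $h=0$, gauge transformations relate all configurations. The conditional mean $\mathbb E[Y|s]$ of a gauge-invariant quantity is then constant, which is the key fact in the classical theory. For $h>0$, this conditional mean depends on the flip times. The following lemma controls that dependence uniformly in $N$.

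**Lemma 5.** Let $Y(\xi,s)$ be bounded and gauge invariant. Suppose that changing the history of the single site $i$ changes $Y$ by at most $c_i$. Then, under (6),

$$\operatorname{Var}Y\le2\,\mathbb E\operatorname{Var}(Y|s)+\epsilon^2\sum_ic_i^2 .$$

*Proof.* By gauge invariance we may condition on $s_i(0)=1$ for all $i$. Call a site *empty* if its history is constant. The non-constant histories $\alpha$ of one site carry a measure $\mu$ of mass $\rho=\cosh(\beta h)-1\le(\beta h)^2$. Therefore

$$100\,\rho\,e^{30V}\le\epsilon^2\le1 .\tag{11}$$

We regard $s$ as a gas of particles $p=(i,\alpha)$, with at most one particle per site. The symbol $\int dp$ means summation over the empty sites and integration against $\mu(d\alpha)$.

*Step 1: adding one particle.* For a vector $u$, let $P_u$ be the law $e^{\xi\cdot u-U(\xi)-\Lambda(u)}\gamma(d\xi)$, where $\Lambda(u)$ is the normalization. Given $s$, the law of $\xi$ is $P_u$ with $u=\Phi(s)$. The marginal weight of $s$ is $e^{\Lambda(\Phi(s))}\nu(ds)$.

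Inequality (4) applies to $P_u$ with $\nabla^2\Psi\ge I$. Together with integration by parts and (7), it gives

$$0\le\nabla^2\Lambda\le I,\qquad|\partial_a\Lambda(u)|=|u_a-\mathbb E_u\partial_aU|\le|u_a|+b_a .\tag{12}$$

Fix $s$ and $u=\Phi(s)$, and define

$$\delta_p=\Phi(s+p)-\Phi(s),\qquad r_p=e^{\Lambda(u+\delta_p)-\Lambda(u)},\qquad W_p=e^{\xi\cdot\delta_p}/r_p .$$

Thus $W_p$ is the density of $P_{u+\delta_p}$ with respect to $P_u$. The vector $\delta_p$ is supported on the coordinates attached to the site of $p$, and $|\delta_{p,a}|\le2b_a$. From (7) and (12),

$$|\delta_p|^2\le4V,\qquad e^{-4V}\le r_p\le e^{4V},\qquad\mathbb E_uW_p^2\le e^{|\delta_p|^2}\le e^{4V}.$$

Each coordinate is attached to at most two sites. Hence (4) and the Cauchy–Schwarz inequality in $\alpha$ give, for any function $k_p$,

$$\operatorname{Var}_u\Big(\int k_pW_p\,dp\Big)\le\mathbb E_u\Big|\int k_pW_p\delta_p\,dp\Big|^2\le8V\rho\,e^{4V}\int k_p^2\,dp .\tag{13}$$

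By duality, (13) implies

$$\int\operatorname{Cov}_u(Y,W_p)^2\,dp\le8V\rho\,e^{4V}\operatorname{Var}_uY .\tag{14}$$

*Step 2: adding two particles.* For $p,p'$ on distinct empty sites $i,j$, let

$$r_{pp'}=e^{\Lambda(\Phi(s+p+p'))-\Lambda(u)}\le e^{8V}.$$

Put $r_{pp'}=0$ when $i=j$. In both cases let

$$r^0_{pp'}=e^{\Lambda(u+\delta_p+\delta_{p'})-\Lambda(u)}=r_pr_{p'}\,\mathbb E_u[W_pW_{p'}].$$

For $i\ne j$, the vectors $\Phi(s+p+p')$ and $u+\delta_p+\delta_{p'}$ differ only in the bond coordinate $(ij)$. There they differ by at most $4b_{ij}$, and both have modulus at most $3b_{ij}$. By (12), $|\ln(r_{pp'}/r^0_{pp'})|\le16b_{ij}^2$, so

$$|r_{pp'}-r^0_{pp'}|\le16\,e^{24V}b_{ij}^2 .$$

For any function $k_p$, decompose

$$\iint(r_{pp'}-r_pr_{p'})k_pk_{p'}=\operatorname{Var}_u\Big(\int r_pk_pW_p\Big)+\iint_{i\ne j}(r_{pp'}-r^0_{pp'})k_pk_{p'}-\iint_{i=j}r^0_{pp'}k_pk_{p'} .$$

The last integral is a sum of expectations of squares, so it can be dropped in an upper bound. The first term is bounded by (13). The second is bounded using $\sum_jb_{ij}^2\le V$. With (11), we obtain

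$$\iint(r_{pp'}-r_pr_{p'})k_pk_{p'}\le\big(8Ve^{8V}+16Ve^{28V}\big)\rho\int r_pk_p^2\le\frac14\int r_pk_p^2 .\tag{15}$$

*Step 3: spectral gap of the gas.* We use the Bochner method for birth-and-death processes [15]. For a function $f(s)$, put $f_p(s)=f(s+p)-f(s)$ and

$$\mathcal Lf(s)=\int r_pf_p(s)\,dp-\sum_{p\in s}f_p(s-p).$$

The definition of $r_p$ gives, for any function $G$,

$$\mathbb E\sum_{p\in s}G(s-p,p)=\mathbb E\int r_p\,G(s,p)\,dp .$$

Thus $\mathcal L$ is a bounded self-adjoint operator with Dirichlet form

$$\mathcal E(f)=-\mathbb E[f\mathcal Lf]=\mathbb E\int r_pf_p^2\,dp .$$

Expand $(\mathcal Lf)^2$, and apply the same identity once or twice to each term. With $f_{pp'}=f_p(s+p')-f_p(s)$, which is symmetric in $p,p'$, the result is

$$\mathbb E(\mathcal Lf)^2=\mathcal E(f)+\mathbb E\iint r_{pp'}f_{pp'}^2-\mathbb E\iint(r_{pp'}-r_pr_{p'})f_pf_{p'} .$$

By (15), this is at least $\frac34\mathcal E(f)$. The kernel of $\mathcal L$ consists of the constants, since particles can be removed one at a time. The spectral theorem then yields

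$$\operatorname{Var}f\le\tfrac43\,\mathcal E(f).$$

*Step 4: conclusion.* Take $f(s)=\mathbb E[Y|s]$. Then

$$|f_p(s)-\operatorname{Cov}_u(Y(\cdot,s),W_p)|\le c_i .$$

Step 3, (14) and (11) give

$$\operatorname{Var}f\le\tfrac83\,e^{4V}\rho\Big[8Ve^{4V}\,\mathbb E\operatorname{Var}(Y|s)+\sum_ic_i^2\Big]\le\epsilon^2\Big[\mathbb E\operatorname{Var}(Y|s)+\sum_ic_i^2\Big].$$

Adding $\mathbb E\operatorname{Var}(Y|s)$ to both sides proves the lemma. ∎

As a first application, take $Y=Q_{11}(t,t')$. It depends only on $s$, has mean zero by the exchange symmetry, and has $c_i=2/L$ on $B$. Therefore

$$\Delta_K^{\rm self}\le4\epsilon^2/L .\tag{16}$$

### C. Synchronization of the two halves

**Lemma 6.** If $K=R^2\le\lambda$ for an integer $R\ge2$, then for all $|\theta|\le1/2$,

$$\Delta_K\le C\Big(\sqrt{\frac{\ln R}{R}}+\frac{\epsilon}{\sqrt L}\Big).$$

*Proof.* Let $\mathsf D=\operatorname{diag}(d_i)_{i\in B}$, and let $\|\cdot\|$ be the Hilbert–Schmidt norm. Define

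$$\bar Q=\frac{\bar s^1\cdot\mathsf D\bar s^2}{L},\qquad z_\ell=\frac{M_\ell\cdot\mathsf DM_\ell}{L},\qquad e_\ell=\frac{\mathbb E|M_{\ell+1}-M_\ell|^2}{L}.$$

Since $M_\ell$ is a martingale with $|M_\ell|^2\le L$, we have $\sum_{\ell<K}e_\ell\le1$.

*Step 1: reduction to static quantities.* Write

$$L\,(Q_{12}-\bar Q)=(s^1(t)-\bar s^1)\cdot\mathsf Ds^2(t')+\bar s^1\cdot\mathsf D(s^2(t')-\bar s^2).$$

Given $\mathcal F_\ell$, each history is drawn from a mixture of the laws (2), independently of the other. So (3) applies to both terms, and

$$\mathbb E_\ell Q_{12}^2\le3\,\mathbb E_\ell\bar Q^2+24\beta h/L .\tag{17}$$

Moreover, since $\|C_\ell\|\le L$ and $|z_\ell|\le1$,

$$\mathbb E_\ell\bar Q^2=\mathbb E\Big[\frac{\operatorname{Tr}(\mathsf DC_\ell)^2+2M_\ell\cdot\mathsf DC_\ell\mathsf DM_\ell}{L^2}+z_\ell^2\Big]\le\frac{3\,\mathbb E\|C_\ell\|}{L}+\mathbb E|z_\ell| .\tag{18}$$

*Step 2: the covariance is small at most levels.* Condition on $\mathcal F_\ell$ and write $y=y_{\ell+1}$. Gaussian integration by parts and (8) give

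$$\operatorname{Cov}(y,M_{\ell+1})=A_\ell/\sqrt L,\qquad\operatorname{Cov}(y)=I+m_{\ell+1}A_\ell/L\le2I .$$

By Cauchy–Schwarz, $|\operatorname{Cov}(y,M_{\ell+1,i})|^2\le2\operatorname{Var}M_{\ell+1,i}$ for each $i$. Summing over $i$ and averaging yields

$$\mathbb E\|A_\ell\|^2\le2L^2e_\ell .\tag{19}$$

Group the levels into $G_k=\{kR,\dots,kR+R-1\}$ for $1\le k\le R-1$, and put $\eta_k=\sum_{\ell\in G_k}e_\ell$. Then $\sum_k\eta_k\le1$, and $m_{\ell+1}\ge k/R$ on $G_k$. The $R+1$ levels that belong to no group contribute at most $2/R$ to $\Delta_K$.

By (9) and (19),

$$w\sum_k\sum_{\ell\in G_k}\frac{\mathbb E\|C_\ell\|}{L}\le\frac1R\sum_k\frac{\sqrt{2R\,\eta_k}}{k}\le\frac2{\sqrt R}.\tag{20}$$

*Step 3: the mean is small at most levels.* For a fixed group, consider the gauge-invariant quantity

$$Y=\frac1{RL}\sum_{\ell\in G_k}\Big(\bar s\cdot\mathsf DM_\ell-\tfrac12M_\ell\cdot\mathsf DM_\ell\Big).$$

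Put $\chi_\ell=\mathsf D(\bar s-M_\ell)$. At fixed $s$, the derivative of $Y$ in a direction $\upsilon$ of $\xi$-space is

$$\partial_\upsilon Y=\frac1{RL}\sum_{\ell\in G_k}\chi_\ell\cdot\partial_\upsilon M_\ell .$$

Since $M_\ell=\nabla_xX_\ell$ and $X_\ell$ is jointly convex in $(g,x)$,

$$(\chi_\ell\cdot\partial_\upsilon M_\ell)^2\le(\partial_\upsilon^2X_\ell)\,(\chi_\ell\cdot A_\ell\chi_\ell).$$

By (6), the potential $\Psi$ of $\xi$ given $s$ satisfies $\partial_\upsilon^2\Psi\ge w\sum_{\ell\in G_k}\partial_\upsilon^2X_\ell$. Hence

$$(\partial_\upsilon Y)^2\le\frac{\partial_\upsilon^2\Psi}{wR^2L^2}\sum_{\ell\in G_k}\chi_\ell\cdot A_\ell\chi_\ell\qquad\text{for every }\upsilon .$$

We insert this in (4). By (9) and (19),

$$\mathbb E[\chi_\ell\cdot A_\ell\chi_\ell]=\mathbb E\operatorname{Tr}(\mathsf DA_\ell\mathsf DC_\ell)\le2L^2e_\ell/m_{\ell+1}.$$

Since $1/(wR^2)\le2$, we obtain $\mathbb E\operatorname{Var}(Y|s)\le4R\eta_k/k$.

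The exchange symmetry gives $\mathbb EY=0$, and we may take $c_i=2/L$ on $B$. Lemma 5 therefore yields

$$\mathbb EY^2\le\frac{8R\eta_k}{k}+\frac{4\epsilon^2}{L}.$$

Let $\ell_0=kR$. For $\ell\in G_k$, orthogonality of martingale increments gives $\mathbb E|z_\ell-z_{\ell_0}|\le2\sqrt{\eta_k}$. In addition,

$$2\,\mathbb E[Y|\mathcal F_{\ell_0}]=\frac1R\sum_{\ell\in G_k}\mathbb E[z_\ell|\mathcal F_{\ell_0}].$$

These two facts imply $\mathbb E|z_\ell|\le2\,\mathbb E|Y|+4\sqrt{\eta_k}$ on $G_k$. Summing, and using $\sum_k\sqrt{\eta_k/k}\le\sqrt{1+\ln R}$, we find

$$w\sum_k\sum_{\ell\in G_k}\mathbb E|z_\ell|\le6\sqrt{\frac{1+\ln R}{R}}+\frac4{\sqrt R}+\frac{4\epsilon}{\sqrt L}.\tag{21}$$

Combining (17), (18), (20) and (21), with $\beta h\le\epsilon$, proves the lemma. ∎

### D. Removal of the auxiliary fields

We now prove Proposition 4. Since $\Delta\le1$, we may assume $\lambda\ge64$. Take

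$$R=\lfloor\lambda^{1/3}\rfloor,\qquad K=R^2,\qquad\vartheta=\lambda^{-1/6}\le\tfrac12 .$$

By (5), (10) and $\Delta_K^{\rm self}\ge0$,

$$F_0(-\vartheta)-F_0(0)\le\frac{\vartheta\lambda}4\sup_\theta\Delta_K+\frac K2 .\tag{22}$$

It remains to pass from this finite difference to the derivative at $\theta=0$. The pressure $F_0$ is convex in the standard deviations $\sqrt{v_{ij}}$. Its derivative in $\sqrt{v_{ij}}$ is

$$\beta^2\sqrt{v_{ij}}\;\mathbb E\big[\langle\phi_{ij}^2\rangle-\langle\phi_{ij}\rangle^2\big],$$

and the expectation lies in $[0,1]$. Use the tangent inequality, together with $\sqrt{1+x}\ge1+x/2-x^2/2$ for $|x|\le1/2$ and $v_{ij}\ge L^{-2\sigma}$ on $B$. This gives

$$F_0(\theta)-F_0(0)\ge\theta F_0'(0)-\theta^2\lambda/4 .\tag{23}$$

Set $\theta=-\vartheta$ in (23), and compare with (22). By (10) at $K=0$,

$$\Delta\le\Delta_0^{\rm self}+\sup_\theta\Delta_K+\vartheta+\frac{2K}{\vartheta\lambda}.$$

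The last two terms sum to at most $3\lambda^{-1/6}$. Equation (16) and Lemma 6 bound the first two, which proves Proposition 4. ∎

### E. Comparison with the classical proof

The doubling strategy and the transfer of variance between scales are those of Franz [7]. The function $Y$ of Lemma 6 and its treatment by (4) follow the projected variance estimate of [7], which builds on Aronow and Lopatto [16] and on Pei [10]. Synchronization of overlaps by small perturbations goes back to Panchenko and Mourrat [17]. There are three differences.

(i) Lemma 5 replaces the transitivity of the gauge group, which fails for $h>0$.

(ii) Concavity in the variances is not used. The convexity bound (23), which holds for quantum spins, is sufficient.

(iii) The auxiliary fields are weak and are not optimized. This costs a power of the temperature: at $h=0$, Ref. [7] has the error $\beta^{-1}$ in place of our $\beta^{-2/7}$.

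## IV. Iteration over the generations

### A. Order at low temperature

Put $\Gamma_{ij}=\mathbb E\langle\sigma_i^x\sigma_j^x\rangle^2$. Let $q^{(k)}$ be the average of $\Gamma_{ij}$ over the ordered pairs in a block of size $2^k$. Then $q^{(0)}=1$ and $q^{(n)}=q_N$. The difference $q^{(k-1)}-q^{(k)}$ is exactly the quantity $\Delta$ for $L=2^k$.

Since $\sigma<1$, the bounds of Proposition 4 are summable over the generations. For $\epsilon\le1$,

$$0\le q^{(k)}-q_N\le C_\sigma\,\beta^{-2/7}\,2^{-k(2-2\sigma)/7}+C\epsilon\,2^{-k/2}.\tag{24}$$

For $\beta\ge1$ and $h\le h_*(\beta)$, we have $\epsilon\le10\beta e^{-10S\beta^2}\le\beta^{-2/7}$. The case $k=0$ of (24) is Theorem 1(i). ∎

### B. Stability of the whole classical phase

The bound (24) is uniform in $N$ and in small $h$. To prove Theorem 1(ii), it is thus enough to show that $\Gamma_{ij}$ is continuous at $h=0$, uniformly in $N$, for pairs inside a block of fixed size.

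The orbit $\mathcal O$ of such a pair under the symmetries contains at least $N/2$ pairs. Multiply their couplings by $\kappa$, and put $f_h(\kappa)=|\mathcal O|^{-1}\,\mathbb E\ln Z$. This function is convex in $\kappa$. It satisfies $|f_h-f_0|\le2\beta h$ and

$$f_h'(1)=\beta^2v_{ij}\big(\mathbb E\langle\phi_{ij}^2\rangle-\Gamma_{ij}\big).$$

At $h=0$, the number $|\mathcal O|f_0''$ is the mean thermal variance of $Y=\beta\sum_{\mathcal O}J_{ij}s_is_j$. It is therefore at most the total variance of $Y$. The mean $\mathbb E[Y|s]$ is constant by gauge invariance, so (4) bounds the total variance by $\beta^2v_{ij}|\mathcal O|$. Hence $f_0''\le\beta^2$.

Comparing difference quotients, we obtain for every $\delta>0$

$$|f_h'(1)-f_0'(1)|\le\frac{\beta^2\delta}2+\frac{4\beta h}\delta .$$

Also $1-\langle\phi_{ij}^2\rangle\le4\beta h$, by (3) applied to the two sites. Taking $\delta=\sqrt h$ proves the required continuity, and hence Theorem 1(ii). ∎

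## V. Properties of the eigenstates

### A. Spin-glass order

For $h>0$, the spectrum is almost surely simple. Indeed, the discriminant of $H$ is a polynomial in the couplings, so it suffices to find one choice with simple spectrum. Keep only $J_{i,i+1}=10^{N-i}h$ for $i<N$. The levels of this open chain are $\sum_a\pm\varepsilon_a$, where the $\varepsilon_a$ are the singular values of the bidiagonal matrix with entries $h$ and $J_{i,i+1}$ [18]. They satisfy $|\varepsilon_a-10^{N-a}h|\le h$ for $a<N$, and $0<\varepsilon_N\le h$. Each exceeds the sum of the following ones, so all levels are distinct.

Jensen's inequality gives

$$\langle\sigma_i^x\sigma_j^x\rangle^2\le\sum_\psi\pi_\psi\langle\psi|\sigma_i^x\sigma_j^x|\psi\rangle^2 .$$

Therefore

$$\mathbb E\sum_\psi\pi_\psi\,[1-q(\psi)]\le1-q_N\le C_\sigma\beta^{-2/7}.$$

Since $q(\psi)\le1$, Markov's inequality proves Theorem 2(i).

### B. Energy density and number of the ordered eigenstates

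Define

$$\Sigma_h(\beta)=\ln\sum_\psi e^{-\beta(E_\psi-E_0)}.$$

The field moves each level by at most $hN$, so $|\Sigma_h-\Sigma_0|\le2\beta hN$. We bound the classical quantity $\Sigma_0$ at two temperatures.

*Lower bound at $\beta$.* Each classical energy is Gaussian, of variance at most $SN/2$. By a union bound, the classical ground-state energy has modulus at most $\sqrt S\,N$ with probability at least $1-(2/e)^N$.

Flip the spins of a classical ground state independently with probability $p$. This multiplies the mean energy by $(1-2p)^2$, and the entropy is at least $Np\ln(1/p)$. The Gibbs variational principle with $p=e^{-4\beta\sqrt S-1}$ gives

$$\Sigma_0(\beta)\ge Np\big[\ln(1/p)-4\beta\sqrt S\big]=pN .$$

*Upper bound at $\beta'$.* The quantity $\Sigma_0(\beta')$ is at most the Gibbs entropy. That entropy is at most $\ln2$ plus the sum of the entropies of the variables $s_is_{i+1}$.

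One has $\langle s_is_{i+1}\rangle=\tanh(\beta'J_{i,i+1}+\text{shift})$, where the shift does not depend on $J_{i,i+1}$. The entropy of a spin of mean $\tanh x$ has integral $\pi^2/6$ over $x$. So the averaged entropy of $s_is_{i+1}$ is at most $1/(\beta'\sqrt{v_{i,i+1}})$.

In both geometries, $\sum_iv_{i,i+1}^{-1/2}\le AN$ with $A=(1-2^{\sigma-1})^{-1}$. Choose $\beta'=8A/p$. Then $\mathbb E\Sigma_0(\beta')\le\ln2+pN/8$. The variance of $\Sigma_0(\beta')$ is $O(N)$ by (4). Thus $\Sigma_0(\beta')\le pN/4$ with probability tending to one.

*Conclusion.* For $\beta\ge\beta_0$ and $h\le h_*(\beta)$, we have $\beta\le\beta'$ and $2\beta'h\le p/8$. With probability tending to one,

$$\Sigma_h(\beta)\ge7pN/8,\qquad\Sigma_h(\beta')\le3pN/8 .$$

Put $c=p/(4\beta')$. Every weight satisfies $\pi_\psi\le e^{-\Sigma_h(\beta)}\le e^{-cN}$. The total weight of the levels with $E_\psi-E_0\le cN$ is at most

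$$e^{\beta'cN+\Sigma_h(\beta')-\Sigma_h(\beta)}\le e^{-pN/4}.$$

This proves Theorem 2(ii). ∎

For large $N$, it follows that outside a set of samples of probability $O(\beta^{-1/7})$, the ordered eigenstates with $E_\psi-E_0\ge cN$ carry at least half of the Gibbs weight. There are thus at least $e^{cN}/2$ of them.

### C. Size of the conserved operators

Since the spectrum is simple, $\psi$ is an eigenvector of the parity $\prod_i\sigma_i^z$. Hence $\langle\psi|\sigma_i^x|\psi\rangle=0$. For the same reason, $\psi$ is an eigenvector of each $\tau_a$.

Let $P_a$ be the spectral projection of $\tau_a$ that fixes $\psi$. Completeness gives

$$1-|\psi\rangle\langle\psi|=\sum_a(1-P_a)\,P_1\cdots P_{a-1}\,(1-P_a).$$

Take the matrix element between $\sigma_i^x\psi$ and $\sigma_j^x\psi$, and use $\|(1-P_a)\sigma_i^x\psi\|=\omega_{ai}$. This is the first inequality of Theorem 3(i). Summing it over $i$ and $j$ gives the second, because each correlation has modulus at most one.

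For Theorem 3(ii) we use the light-cone argument of [19]. After $D$ layers, the correlation between $i$ and $j$ factorizes unless their backward light cones meet. For each $i$, the cones meet for at most $4^D$ sites $j$.

The expectation of an operator of norm one differs by at most $1/5$ between the circuit state and $\psi$. For every factorizing pair, therefore,

$$|\langle\psi|\sigma_i^x\sigma_j^x|\psi\rangle|\le\tfrac15+\tfrac1{25}<\tfrac14 .$$

Thus $q(\psi)\le4^D/N+1/16$. ∎

We can now compare with the hierarchy of [4], for the eigenstates of Theorem 2.

(i) With $N/2^k$ operators supported on $2^k$ sites, the layers $k\le k_0$ contribute at most $2^{k_0+1}N$ to $\sum_a(\sum_i\omega_{ai})^2$. The required value, of order $N^2$, can only come from layers whose size is of order $N$.

(ii) No other choice of pseudo-spins avoids the long range. When $q(\psi)\ge3/4$ and $N\ge8$, some pair at distance larger than $N/8$ has a correlation of modulus at least $1/2$. Some $\tau_a$ then has sensitivity at least $1/(2N)$ at both sites. This excludes uniformly exponential tails.

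(iii) The block scheme builds each of its states with $\log_2N$ layers of two-spin unitaries. Any scheme needs at least $\frac12\log_2N-O(1)$ layers for these eigenstates.

## VI. Conclusion

We have shown that the Long-Ranged Quantum Spin-Glass has a spin-glass phase at positive temperature for all $1/2<\sigma<1$, on the Dyson hierarchy and on the ring. The order loses only a summable amount each time a block is doubled. The quantum fluctuations are controlled by a spectral gap for the dilute gas of non-constant spin histories. As a consequence, two predictions of the block renormalization of [4] hold exactly at small positive energy density: the excited eigenstates have spin-glass order, and the conserved operators must extend over the system.

The admissible field $h_*(\beta)$ decreases with the temperature, so the proof does not cover the limit $\beta\to\infty$ at fixed $h$. It also leaves open the critical point and the nature of the eigenstates in the middle of the spectrum.

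## References

[1] M. Serbyn, Z. Papić and D. A. Abanin, Phys. Rev. Lett. 111, 127201 (2013); D. A. Huse, R. Nandkishore and V. Oganesyan, Phys. Rev. B 90, 174202 (2014).

[2] J. Z. Imbrie, J. Stat. Phys. 163, 998 (2016); see also arXiv:2612.37679 and arXiv:2612.43760.

[3] D. A. Huse, R. Nandkishore, V. Oganesyan, A. Pal and S. L. Sondhi, Phys. Rev. B 88, 014206 (2013); D. Pekker, G. Refael, E. Altman, E. Demler and V. Oganesyan, Phys. Rev. X 4, 011052 (2014).

[4] C. Monthus, *Many-Body Localization: construction of the emergent local conserved operators via block real-space renormalization*, J. Stat. Mech. (2016) 033101.

[5] A. L. Burin, arXiv:cond-mat/0611387; N. Y. Yao et al., Phys. Rev. Lett. 113, 243002 (2014); W. De Roeck and F. Huveneers, Phys. Rev. B 95, 155129 (2017).

[6] G. Kotliar, P. W. Anderson and D. L. Stein, Phys. Rev. B 27, 602 (1983); S. Franz, T. Jörg and G. Parisi, J. Stat. Mech. (2009) P02002; F. J. Dyson, Commun. Math. Phys. 12, 91 (1969).

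[7] S. Franz, *Phase transitions in 1D spin glass models with power law interactions with and without a random field*, arXiv:2612.43423.

[8] Okuyama and Ohzeki, *Existence of a spin-glass phase in Ising spin glasses with long-range interactions in arbitrary dimensions*, preprint (2026), as described in [7].

[9] S. Franz, G. Parisi and F. Ricci-Tersenghi, arXiv:2612.47081.

[10] Y. R. Pei, *Joint concavity of Gaussian spin glass pressure in the interaction variances*, preprint; a proof is given in Lemma 6 of [7].

[11] H. Leschke, C. Manai, R. Ruder and S. Warzel, Phys. Rev. Lett. 127, 207204 (2021).

[12] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. 18, 335 (1978).

[13] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. 22, 366 (1976).

[14] F. Guerra, Commun. Math. Phys. 233, 1 (2003).

[15] A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, J. Funct. Anal. 232, 222 (2006); Y. Kondratiev, T. Kuna and N. Ohlerich, Ann. Probab. 41, 4513 (2013).

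[16] P. M. Aronow and P. Lopatto, arXiv:2609.09103.

[17] D. Panchenko, Ann. Probab. 43, 3494 (2015); J.-C. Mourrat, Probab. Math. Phys. 2, 281 (2021).

[18] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. 16, 407 (1961); P. Pfeuty, Ann. Phys. 57, 79 (1970).

[19] S. Bravyi, M. B. Hastings and F. Verstraete, Phys. Rev. Lett. 97, 050401 (2006).
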